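\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{constr}[theo]{Construction}
\newtheorem{expl}[theo]{Example}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\MT}{\mathbf{MTSO}(2)}
\newcommand{\qq}{/\!\!/}
\newcommand{\del}{\partial}
\renewcommand{\phi}{\varphi}

\title{Supports of mapping classes and\\ free loop spaces of moduli spaces}
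\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bianchi, Kranhold, and Reinhold proved that the group completion of
  $\coprod_g\Lambda\frM_{g,1}$ splits into $\Omega^\infty\MT$ and a free infinite
  loop space generated by boundary-irreducible mapping classes. We give a short
  proof that needs neither coloured operads nor a structure theorem for
  centralisers. The splitting is induced by one map of monoids, which sends a
  mapping class to its surface and to its irreducible support. Harer's stability
  theorem applies directly to this map.

  \medskip\noindent
  \textbf{Key words.} mapping class group, moduli space, free loop space, group
  completion, homological stability.\\
  \textbf{2020 MSC.} 55P47, 55R35, 57K20.
\end{abstract}

\section{Introduction}

Let $\Sigma_{g,n}$ be a connected oriented surface of genus $g\ge0$ with $n\ge1$
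parametrised boundary circles. Its moduli space $\frM_{g,n}$ of complex
structures classifies the mapping class group $\Gamma_{g,n}$. The pair-of-pants
product makes $\frM_{*,1}=\coprod_{g\ge0}\frM_{g,1}$ an $E_2$-algebra
\cite{Miller}, and the theorem of Madsen and Weiss \cite{MW} identifies its group
completion:
\begin{equation}\label{eq:MW}
  \Omega B\frM_{*,1}\simeq\Omega^\infty\MT .
\end{equation}
The free loop space $\Lambda\frM_{*,1}$ is an $E_2$-algebra under the pointwise
product. Its group completion was determined by Bianchi, Kranhold, and Reinhold
\cite{BKR}, and the purpose of this article is to give a simpler proof of their
result.

\paragraph{Results}
Call a class in $\Gamma_{g,n}$ \emph{irreducible} if $(g,n)\ne(0,1)$ and it fixes
no essential arc up to isotopy relative to the endpoints. Let
$\frC_{g,n}\subseteq\Lambda\frM_{g,n}$ consist of the loops with irreducible
monodromy. The group $R_n=(S^1)^n\rtimes\frS_n$ acts on $\frC_{g,n}$ by rotating
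and relabelling the boundary circles. We write $\qq$ for homotopy quotients.

\begin{theo}[{\cite[Thm.\,1.1]{BKR}}]\label{theo:main}
  There is a weak equivalence of loop spaces
  \[\Omega B\Lambda\frM_{*,1}\simeq\Omega^\infty\MT\times
    \Omega^\infty\Sigma^\infty_+\coprod_{n\ge1}\coprod_{g\ge0}\frC_{g,n}\qq R_n .\]
\end{theo}

The proof runs as follows. A mapping class of $S=\Sigma_{g,1}$ comes from an
irreducible class $\psi$ on a subsurface $Y$ with connected complement $W$, and
the choice of $(Y,\psi)$ is contractible. So $\Lambda\frM_{*,1}$ is a moduli space
of triples $(S,Y,\psi)$. Consider the multiplicative map
\[(S,Y,\psi)\longmapsto\bigl(S,\,(Y,\psi)\bigr),\]
which forgets how $Y$ lies in $S$. Its target is the product of $\frM_{*,1}$ with
the moduli space of abstract pairs $(Y,\psi)$, which is a free
$E_\infty$-algebra under disjoint union. Over a fixed pair $(Y,\psi)$, the map is
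the stabilisation $B\Gamma(W)\to B\Gamma(S)$. By Harer's theorem, it therefore
becomes an equivalence after group completion.

\paragraph{Related work}
The proof in \cite{BKR} has four parts. It constructs a decomposition
$S=W\cup Y$ from a complex of fixed arcs, by surgery on arcs. It presents each
centraliser as a quotient of a fibre product involving wreath products. It
extends the theory of operads with homological stability
\cite{Tillmann,BBPTY} to coloured operads and derived base change. Finally, it
recognises $\Lambda\frM_{*,1}$ as one colour of a relatively free algebra.
Kranhold \cite{Kranhold} later generalised the monochromatic case of the operadic
splitting theorem.

The decomposition $S=W\cup Y$ and the notion of irreducibility are due to
\cite{BKR}, and we keep their letters. We prove what we need about them afresh,
by a short argument in the universal cover. The use of lifts to find the fixed
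part of a surface homeomorphism goes back to Nielsen; compare Jaco and Shalen
\cite{JS}.

The other three parts of \cite{BKR} are not needed here. Letting $\Diff(Y)$ move
the boundary of $Y$ accounts at once for Dehn twists, permutations of boundary
circles, and permutations of components. Remembering all of $S$, where
\cite{BKR} cap off $W$ with discs, gives a strictly multiplicative map at no cost.
The comparison of fibrations that we apply to this map is the method of
Bödigheimer and Tillmann \cite{BT} for marked points. It also underlies
\cite{Tillmann}, and Bonatto extended it to submanifolds \cite{Bon1} and to
generalised configuration spaces \cite{Bon2}.

Besides \eqref{eq:MW} and standard facts on surfaces, we quote three classical
results: Harer stability, the group completion theorem, and the
Barratt--Priddy--Quillen--Segal theorem. All three are also inputs to \cite{BKR}.
No result of \cite{BKR} is used.

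\paragraph{Outline}
Section~\ref{sec:supports} constructs the irreducible support of a mapping class.
Section~\ref{sec:groupoids} realises the map above as a monoidal functor and
identifies its source and target. Section~\ref{sec:stability} proves
Theorem~\ref{theo:main}. Appendix~\ref{apx} explains why the same proof works
with $S^1$ replaced by any connected CW complex.

\section{Supports of mapping classes}\label{sec:supports}

In this section we show that a mapping class has an irreducible support, unique
up to isotopy, and that the diffeomorphisms which preserve this support and are
isotopic to the identity form a contractible group.

\subsection{Surfaces and arcs}

\begin{nota}
  Surfaces are smooth, compact, and oriented, and have no closed components. They
  may be empty or disconnected. Diffeomorphisms preserve orientations, and
  $\Diff(V)$ is the group of all diffeomorphisms of $V$. `Contractible' means
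  weakly contractible.

  For a union $\del_0$ of boundary circles, $\Diff(V,\del_0)$ consists of the
  diffeomorphisms that agree with the identity to infinite order along $\del_0$.
  Asking for the identity on $\del_0$, or near $\del_0$, gives weakly equivalent
  groups. We put $\Gamma(V)=\pi_0\Diff(V,\del V)$. Any diffeomorphism
  $f\colon V\to V'$ induces $f_*\colon\Gamma(V)\to\Gamma(V')$ by conjugation.

  Arcs are properly embedded. An arc is \emph{essential} if it does not separate
  off a disc. Homotopies of paths and isotopies of arcs fix the endpoints.
\end{nota}

\begin{defi}
  A class $\psi\in\Gamma(Y)$ is \emph{irreducible} if no component of $Y$ is a disc
  and $\psi$ fixes no essential arc up to isotopy. This includes the case
  $Y=\varnothing$.
\end{defi}

We use the classification of surfaces, the isotopy extension theorem in the form
that restriction to a subsurface is a fibration \cite{Cerf}, and the following
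standard facts about a connected surface $V$.

\begin{enumerate}
\item[(S1)] Homotopic arcs are isotopic \cite[Thm.\,3.1]{Epstein}.
\item[(S2)] Let $c$ be a finite union of disjoint simple closed curves in the
  interior of $V$, none bounding a disc. A finite system of disjoint arcs can be
  moved, by an ambient isotopy fixing $\del V$, so that it is \emph{taut}: it is
  transverse to $c$, and in the universal cover each lift of an arc meets each
  lift of a curve at most once. This is the removal of bigons
  \cite[§\,1.2]{FM}.
\item[(S3)] If $\del_0\ne\varnothing$, then the identity component of
  $\Diff(V,\del_0)$ is contractible. It consists of the diffeomorphisms that fix
  the homotopy class of every path with endpoints on $\del_0$.
\end{enumerate}
For the contractibility in (S3), see \cite{ES,Gramain}. The case $\del_0\ne\del V$
follows from the case $\del_0=\del V$ by restricting to the remaining circles,
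because the Dehn twists about these are independent in $\Gamma(V)$. The second
sentence of (S3) is the Alexander method \cite[§\,2.3]{FM}.

\subsection{Admissible subsurfaces}

For the rest of the section, $S$ is a surface of type $\Sigma_{g,1}$ with $g\ge1$.

\begin{defi}
  A subsurface $Y$ of the interior of $S$ is \emph{admissible} if it has no disc
  components and $W=\overline{S\setminus Y}$ is connected. A \emph{support} of
  $\phi\in\Gamma(S)$ is a pair $(Y,\psi)$, where $Y$ is admissible and
  $\psi\in\Gamma(Y)$ extends by the identity to $\phi$. It is \emph{irreducible} if
  $\psi$ is.
\end{defi}

Let $Y$ be admissible. No circle of $\del Y$ bounds a disc in $S$: since $W$ is
connected and contains $\del S$, such a disc would be a component of $Y$. Hence
$W$ and the components of $Y$ are $\pi_1$-injective in $S$. The preimage of
$\del Y$ in the universal cover of $S$ thus consists of disjoint separating
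\emph{lines}. They cut it into \emph{regions}, each of which is a universal cover
of $W$ or of a component of $Y$.

\begin{lem}\label{lem:rigid}
  Let $Y\subset S$ be admissible.
  \begin{enumerate}
  \item Extension by the identity $\Gamma(Y)\to\Gamma(S)$ is injective.
  \item The group $N$ of all $f$ in the identity component of $\Diff(S,\del S)$
    with $f(Y)=Y$ is contractible.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $f\in\Diff(Y,\del Y)$ extend to the trivial class, and let $\beta$ be a path
  in $Y$ with endpoints on $\del Y$. Choose paths $u,v$ in $W$ such that $u\beta v$
  begins and ends on $\del S$. Then $uf(\beta)v\simeq u\beta v$. So
  $f(\beta)\simeq\beta$ in $S$, and hence in $Y$. By (S3), $f$ is trivial in
  $\Gamma(Y)$.

  An element of $N$ fixes every path in $W$ with endpoints on $\del S$ up to
  homotopy in $S$, and hence in $W$. By (S3), restriction to $W$ is therefore a
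  fibration from $N$ onto the identity component of $\Diff(W,\del S)$. By the first
  part, its fibre is the identity component of $\Diff(Y,\del Y)$. Base and fibre
  are contractible by (S3).
\end{proof}

\subsection{The irreducible support}

\begin{lem}\label{lem:arc}
  Let $(Y,\psi)$ be an irreducible support of $\phi$, and let $\alpha$ be an arc in
  $S$ that $\phi$ fixes up to homotopy. If $\alpha$ is taut with respect to
  $\del Y$, then $\alpha$ is disjoint from $Y$.
\end{lem}
\begin{proof}
  Represent $\psi$ by a diffeomorphism of $Y$, and let $\Phi$ be its extension by
  the identity. Choose a lift $\tilde\alpha$ of $\alpha$ to the universal cover, and
  let $\tilde\Phi$ be the lift of $\Phi$ that fixes its initial point. Since
  $\Phi(\alpha)\simeq\alpha$, it also fixes the terminal point. By tautness, the
  lines $L_1,\dots,L_m$ crossed by $\tilde\alpha$ are exactly those which separate
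  its endpoints, and they are met in the order in which they are nested. So
  $\tilde\Phi$ preserves each $L_i$ and each region that $\tilde\alpha$ passes
  through.

  Suppose $m>0$. Then $\tilde\alpha$ starts in a region $\tilde W_0$ over $W$, runs
  from $L_1$ to $L_2$ through a region over $Y$, and enters a region $\tilde W_1$
  over $W$. As $\Phi$ is the identity on $W$, the map $\tilde\Phi$ acts on
  $\tilde W_0$ and on $\tilde W_1$ by deck transformations. We claim that both are
  trivial.

  On $\tilde W_0$ there is a fixed point, namely the initial point of
  $\tilde\alpha$. If $m=2$, the terminal point is a fixed point in $\tilde W_1$. If
  $m>2$, then $\tilde W_1$ has two distinct invariant boundary lines $L_2$ and
  $L_3$, both lying over $\del Y$. So $W$ is not an annulus, and it has a
  hyperbolic metric with geodesic boundary. A non-trivial deck transformation
  preserves only one geodesic line, its axis. This proves the claim.

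  Thus $\tilde\Phi$ fixes both endpoints of the segment of $\tilde\alpha$ between
  $L_1$ and $L_2$, and preserves the simply connected region containing it. This
  segment projects to an arc $\beta$ in $Y$ with $\Phi(\beta)\simeq\beta$ in $Y$.
  The arc $\beta$ is essential because $L_1\ne L_2$. By (S1), this contradicts the
  irreducibility of $\psi$.
\end{proof}

\begin{prop}\label{prop:support}
  Every $\phi\in\Gamma(S)$ has an irreducible support. Any two are related by an
  element of the identity component of $\Diff(S,\del S)$.
\end{prop}
\begin{proof}
  \emph{Existence.} Removing an open collar from $S$ gives a support, and every
  support has $\chi(Y)\le0$. Choose a support $(Y,\psi)$ with $\chi(Y)$ maximal and,
  subject to this, with the fewest components. Suppose that $\psi$ fixes an
  essential arc $\beta$ in a component $Y_0$. Then $\psi$ has a representative that
  is the identity near $\beta$. If $Y_0$ is not an annulus, removing a neighbourhood
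  of $\beta$ creates no disc, and gives a support with larger Euler characteristic.
  If $Y_0$ is an annulus, then $\psi$ is trivial on $Y_0$, which can be discarded.
  Both cases contradict our choice.

  \emph{Uniqueness.} Let $(Y,\psi)$ and $(Y',\psi')$ be irreducible supports. By
  Lemma~\ref{lem:rigid}(1), it suffices to isotope $Y'$ to $Y$. If one of them is
  empty, then $\phi$ is trivial, and hence so are $\psi$ and $\psi'$. As a connected
  surface other than a disc contains an essential arc, both are then empty.

  Otherwise $W'=\overline{S\setminus Y'}$ is built from a collar of $\del S$ by
  attaching $1$-handles. So it is a regular neighbourhood of the union of $\del S$
  and finitely many disjoint arcs, all fixed by $\phi$. Use (S2) to make these arcs
  taut with respect to $\del Y$, moving $W'$ along with them. By
  Lemma~\ref{lem:arc}, they now miss $Y$. After shrinking $W'$, the surface $Y$
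  lies in the interior of $Y'$. By Lemma~\ref{lem:rigid}(1), $\psi'$ is the
  extension of $\psi$ by the identity on $V=\overline{Y'\setminus Y}$.

  No component of $V$ is a disc, since no circle of $\del Y\cup\del Y'$ bounds one.
  Hence $\chi(Y')=\chi(Y)+\chi(V)\le\chi(Y)$. By symmetry we have equality, so $V$
  consists of annuli. None of them has both boundary circles on $\del Y$, because
  $W$ is connected and contains $\del S$. None has both on $\del Y'$, because it
  would be a component of $Y'$ on which $\psi'$ is trivial. So $Y'$ is $Y$ with
  collars attached, and is isotopic to $Y$.
\end{proof}

\section{Monoidal groupoids of surfaces}\label{sec:groupoids}

We now construct the map described in the introduction. Our groupoids have a set
of objects and spaces of morphisms. We write $|\mathbf G|$ for the classifying
space, formed after replacing the morphism spaces by their singular complexes.
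Thus $|\mathbf G|\simeq\coprod_{[a]}B\Aut(a)$, and $|\mathbf G|$ is a topological
monoid if $\mathbf G$ is strict monoidal.

\subsection{Four groupoids}

Let $S_g$ be the rectangle $[0,g]\times[0,1]$ with a copy of a fixed handle
attached inside each unit square, and put $D_g=\Diff(S_g,\del S_g)$. The corners
play no role. Placing rectangles side by side gives strictly associative
homomorphisms $D_g\times D_h\to D_{g+h}$, which realise the boundary connected
sum. For $g=0$ we let $D_0$ be trivial and admit only the empty support.

\begin{constr}\label{constr}
  We define four groupoids.
  \begin{enumerate}
  \item $\bfM$ has objects $g\ge0$, and its only morphisms are $\Aut(g)=D_g$.
  \item $\bfL$ has objects $(g,\phi)$ with $\phi\in\pi_0D_g$. A morphism
    $(g,\phi)\to(g,\phi')$ is a class $\xi\in\pi_0D_g$ with
    $\xi\phi\xi^{-1}=\phi'$.
  \item $\bfA$ has objects $(g,Y,\psi)$ with $Y\subset S_g$ admissible and
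    $\psi\in\Gamma(Y)$ irreducible. A morphism $(g,Y,\psi)\to(g,Y',\psi')$ is an
    $f\in D_g$ with $f(Y)=Y'$ and $f_*\psi=\psi'$.
  \item $\bfP$ has the same objects as $\bfA$. A morphism
    $(g,Y,\psi)\to(g',Y',\psi')$ is any diffeomorphism $u\colon Y\to Y'$ with
    $u_*\psi=\psi'$. Only here do we allow $g\ne g'$.
  \end{enumerate}
  Placing surfaces side by side makes all four strict monoidal, and we have strict
  monoidal functors
  \[\bfL\xleftarrow{\ \ell\ }\bfA\xrightarrow{\ \rho\ }\bfM\times\bfP .\]
  Here $\ell$ extends $\psi$ by the identity and sends $f$ to its isotopy class,
  while $\rho$ sends $f$ to $(f,f|_Y)$.
\end{constr}

\subsection{A model for the free loop space}

The components of $\frM_{*,1}$ are aspherical, so as an $E_1$-algebra it is
determined by its monoidal fundamental groupoid. This is
$\pi_0\bfM=\coprod_g\Gamma_{g,1}$ under boundary connected sum. Together with
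(S3), this gives the usual equivalences of $E_1$-algebras
$\frM_{*,1}\simeq|\pi_0\bfM|\simeq|\bfM|$.

Now $\bfL$ is the groupoid of functors $\mathbb Z\to\pi_0\bfM$. For any discrete
groupoid $\mathbf G$, the canonical map
$|\mathrm{Fun}(\mathbb Z,\mathbf G)|\to\map(B\mathbb Z,|\mathbf G|)$ is a weak
equivalence, natural in $\mathbf G$ and compatible with products. Hence
$|\bfL|\simeq\Lambda\frM_{*,1}$ as $E_1$-algebras.

\begin{prop}\label{prop:model}
  The functor $\ell$ induces a weak equivalence. Thus
  $|\bfA|\simeq\Lambda\frM_{*,1}$ as $E_1$-algebras.
\end{prop}
\begin{proof}
  By the existence of irreducible supports, $\ell$ is surjective on objects. Let
  $a=(g,Y,\psi)$ and $a'=(g,Y',\psi')$, and let $\xi\colon\ell(a)\to\ell(a')$. We
  must show that the space of morphisms $a\to a'$ over $\xi$ is contractible.

  Any representative of $\xi$ carries $(Y,\psi)$ to an irreducible support of the
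  same class as $(Y',\psi')$. By Proposition~\ref{prop:support}, some
  representative $f$ satisfies $f(Y)=Y'$. For every such representative,
  $f_*\psi=\psi'$ holds by Lemma~\ref{lem:rigid}(1). So the space in question is
  the coset $fN$, which is contractible by Lemma~\ref{lem:rigid}(2).
\end{proof}

\subsection{The free factor}

Let $\bfC\subset\bfP$ be the full subgroupoid on the objects with $Y$ connected
and non-empty. The product of $\bfP$ is disjoint union, and so it is symmetric.
Every object is isomorphic to a product of objects of $\bfC$. A morphism consists
of a bijection between the sets of components and a morphism of $\bfC$ for each
component. Thus $\bfP$ is equivalent to the free symmetric monoidal groupoid on
$\bfC$, and $|\bfP|$ is the free $E_\infty$-algebra
$\coprod_k|\bfC|^k\qq\frS_k$.

The Barratt--Priddy--Quillen--Segal theorem \cite[§\,3]{Segal} says that the free
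$E_\infty$-algebra on an unbased space $Z$ has group completion
$\Omega^\infty\Sigma^\infty_+Z$. Therefore
\begin{equation}\label{eq:BPQ}
  \Omega B|\bfP|\simeq\Omega^\infty\Sigma^\infty_+|\bfC| .
\end{equation}

\begin{lem}\label{lem:generators}
  There is a weak equivalence
  $|\bfC|\simeq\coprod_{n\ge1}\coprod_{g\ge0}\frC_{g,n}\qq R_n$.
\end{lem}
\begin{proof}
  Every $\Sigma_{g,n}$ other than the disc is an admissible subsurface of some
  $S_h$: glue on a connected surface with $n+1$ boundary circles. So $|\bfC|$ is
  equivalent to $\coprod_{g,n}I_{g,n}\qq\Diff(\Sigma_{g,n})$, where
  $I_{g,n}\subset\Gamma_{g,n}$ is the set of irreducible classes with the
  conjugation action.

  Fix $g$ and $n$. Let $E\subset\Diff(\Sigma_{g,n})$ consist of the diffeomorphisms
  that act on the boundary by an element of $R_n$. Let $K_0$ be the identity
  component of the kernel of $E\to R_n$. Then $\bar E=E/K_0$ is an extension of
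  $R_n$ by $\Gamma_{g,n}$. Both homomorphisms
  $\Diff(\Sigma_{g,n})\leftarrow E\to\bar E$ are weak equivalences: the first
  because $R_n\simeq\Diff(\del\Sigma_{g,n})$, and the second by (S3).

  The Teichmüller space $\mathcal T$ of complex structures modulo $K_0$ is
  contractible, and it is the universal cover of
  $\frM_{g,n}=\mathcal T/\Gamma_{g,n}$; see \cite{ES}. The action of $\bar E$ on
  $\mathcal T$ lifts that of $R_n$ on $\frM_{g,n}$. Let
  \[Q=\{(\phi,\lambda)\in I_{g,n}\times\map(\mathbb R,\mathcal T)\;:\;
    \lambda(s+1)=\phi\cdot\lambda(s)\text{ for all }s\},\]
  with $e\in\bar E$ acting by $(\phi,\lambda)\mapsto(e\phi e^{-1},e\cdot\lambda)$.
  By path lifting, $Q\to\frC_{g,n}$ is a principal $\Gamma_{g,n}$-covering, and the
  residual action of $R_n$ is the given one. The equivariant projection
  $Q\to I_{g,n}$ is a weak equivalence, since $\mathcal T$ is contractible. Hence
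  \[\frC_{g,n}\qq R_n\simeq Q\qq\bar E\simeq I_{g,n}\qq\bar E
    \simeq I_{g,n}\qq\Diff(\Sigma_{g,n}).\qedhere\]
\end{proof}

\begin{expl}
  The irreducible classes of the annulus are the non-zero powers of the Dehn twist.
  Each is fixed by $\Diff(\Sigma_{0,2})\simeq O(2)$, and so contributes a copy of
  $BO(2)$ to $|\bfC|$. This is why the morphisms of $\bfP$ must form spaces.
\end{expl}

\section{Homological stability and the splitting}\label{sec:stability}

It remains to show that $\rho$ is an equivalence after group completion. We use
the following two theorems, with integral homology throughout.

\begin{theo}[Harer stability {\cite{Harer}, \cite[Thm.\,1.1]{Wahl}}]
  \label{theo:harer}
  Let $W$ be a connected surface of genus $w$, and let the connected surface $S$
  arise by gluing a surface to some, but not all, boundary circles of $W$. Then
  $\Gamma(W)\to\Gamma(S)$ is an isomorphism on $H_i$ for $3i\le2w-2$.
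\end{theo}

The cited statement treats the gluing of a pair of pants. The general case is a
composite of such gluings and of their left inverses, which attach a disc.

\begin{theo}[Group completion \cite{MS}]\label{theo:gc}
  For a homotopy commutative topological monoid $M$, the map $M\to\Omega BM$
  induces an isomorphism $H_*(M)[\pi_0(M)^{-1}]\cong H_*(\Omega BM)$.
\end{theo}

\subsection{Comparison of components}

The components of $|\bfM|\times|\bfP|$ are indexed by pairs
$(g,p)\in\mathbb N\times\pi_0|\bfP|$. We denote them by $BD_g\times P_p$, and
their preimages in $|\bfA|$ by $A_{g,p}$.

\begin{prop}\label{prop:stable}
  Fix $p\in\pi_0|\bfP|$ and $i\ge0$. For all sufficiently large $g$, the space
  $A_{g,p}$ is non-empty and connected, and
  $\rho\colon A_{g,p}\to BD_g\times P_p$ is an isomorphism on $H_i$.
\end{prop}
\begin{proof}
  Take any object representing $p$, and multiply it repeatedly by the object
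  $(1,\varnothing,1)$. For each large $g$, this gives an object $a=(g,Y,\psi)$ in
  $A_{g,p}$. The genus $w$ of $W=\overline{S_g\setminus Y}$ tends to infinity
  with $g$.

  Let $a'=(g,Y',\psi')$ be any object of $A_{g,p}$, and let $u\colon a\to a'$ be a
  morphism of $\bfP$. The complements $W$ and $W'$ are connected, and have the same
  Euler characteristic and the same number of boundary circles. So any
  orientation-preserving diffeomorphism $\del W\to\del W'$ extends to $W\to W'$.
  It follows that $u$ extends to an element of $D_g$, that is, to a morphism of
  $\bfA$.

  Thus $A_{g,p}$ is connected, and restriction $\Aut_\bfA(a)\to\Aut_\bfP(a)$ is a
  surjective fibration. Its kernel is $\Diff(W,\del W)$. We obtain a map of fibre
  sequences
  \[\begin{tikzcd}
      B\Diff(W,\del W)\ar[r]\ar[d] & A_{g,p}\ar[r]\ar[d,"\rho"] & P_p\ar[d,equal]\\
      BD_g\ar[r] & BD_g\times P_p\ar[r] & P_p .
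    \end{tikzcd}\]
  The left vertical map is extension by the identity. By (S3) and
  Theorem~\ref{theo:harer}, its relative homology vanishes in degrees at most
  $(2w-2)/3$. By the relative Serre spectral sequence, so does that of $\rho$.
  Hence $\rho$ is an isomorphism on $H_i$ once $3i\le2w-5$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  The monoids $|\bfM|$ and $|\bfA|$ are homotopy commutative, being equivalent to
  the $E_2$-algebras $\frM_{*,1}$ and $\Lambda\frM_{*,1}$. So is $|\bfP|$, since
  $\bfP$ is symmetric monoidal.

  Let $t\in\pi_0|\bfA|$ be the class of $(1,\varnothing,1)$, and write $t$ also for
  its image under $\rho$. Multiplication by $t$ sends the index $(g,p)$ to
  $(g+1,p)$. The map
  \[\rho_*\colon H_*(|\bfA|)[t^{-1}]\longrightarrow
    H_*(|\bfM|\times|\bfP|)[t^{-1}]\]
  is therefore the direct sum, over $(m,p)\in\mathbb Z\times\pi_0|\bfP|$, of the
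  maps
  \[\operatorname*{colim}_{k\to\infty}H_*(A_{m+k,p})\longrightarrow
    \operatorname*{colim}_{k\to\infty}H_*(BD_{m+k}\times P_p).\]
  By Proposition~\ref{prop:stable}, it is an isomorphism of rings.

  Now invert all of $\pi_0|\bfA|$ on both sides. On the right, this inverts every
  component, because $t^k\cdot(g,p)$ lies in the image of $\pi_0|\bfA|$ for large
  $k$. By Theorem~\ref{theo:gc}, the map
  \[\Omega B\rho\colon\Omega B|\bfA|\longrightarrow
    \Omega B|\bfM|\times\Omega B|\bfP|\]
  is a homology equivalence. The components of a loop space are simple, so it is a
  weak equivalence.

  The source is $\Omega B\Lambda\frM_{*,1}$ by Proposition~\ref{prop:model}. The
  first factor of the target is $\Omega^\infty\MT$ by \eqref{eq:MW}. The second is
  $\Omega^\infty\Sigma^\infty_+\coprod_{n,g}\frC_{g,n}\qq R_n$ by \eqref{eq:BPQ}
  and Lemma~\ref{lem:generators}.
\end{proof}

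\appendix
\section{Other parametrising spaces}\label{apx}

Let $X$ be a connected CW complex with fundamental group $G$. Call a homomorphism
$\psi\colon G\to\Gamma(Y)$ \emph{irreducible} if $Y$ has no disc components and no
essential arc is fixed by all of $\psi(G)$. Let
$\frC_{g,n}(X)\subseteq\map(X,\frM_{g,n})$ consist of the maps with irreducible
monodromy.

\begin{theo}[{\cite[Thm.\,A.2]{BKR}}]
  There is a weak equivalence of loop spaces
  \[\Omega B\map(X,\frM_{*,1})\simeq\Omega^\infty\MT\times
    \Omega^\infty\Sigma^\infty_+\coprod_{n\ge1}\coprod_{g\ge0}
    \frC_{g,n}(X)\qq R_n .\]
\end{theo}
\begin{proof}
  Let $\phi$ and $\psi$ denote homomorphisms out of $G$ throughout. Four places
  need a comment.
  \begin{enumerate}
  \item In Lemma~\ref{lem:arc}, apply the argument to each $\phi(\gamma)$ with
    $\gamma\in G$. The arc $\beta$ depends only on $\alpha$ and $Y$, so it is fixed
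    by all of $\psi(G)$.
  \item In the existence part of Proposition~\ref{prop:support}, each
    $\psi(\gamma)$ lifts to the mapping class group of the smaller admissible
    subsurface. These lifts form a homomorphism by Lemma~\ref{lem:rigid}(1).
  \item The groupoid $\bfL$ is now $\mathrm{Fun}(G,\pi_0\bfM)$. As the components of
    $\frM_{*,1}$ are aspherical, $|\bfL|\simeq\map(X,\frM_{*,1})$ as
    $E_1$-algebras.
  \item In Lemma~\ref{lem:generators}, let $Q$ be the disjoint union, over all
    irreducible $\phi$, of the contractible spaces of $\phi$-equivariant maps from
    the universal cover of $X$ to $\mathcal T$. Then
    $Q/\Gamma_{g,n}\to\frC_{g,n}(X)$ is an $R_n$-equivariant weak equivalence.
  \end{enumerate}
  All other arguments apply unchanged.
\end{proof}

\end{document}
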